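\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\A{{\mathbb A}}
\def\loc{{\mathrm{loc}}}
\def\Aut{{\mathrm{Aut}}}
\def\Gr{Gr\"obner}
\def\Tower{{\textsc{Tower}}}

\begin{document}

\title[A sharp effective Nullstellensatz for difference polynomials]
{A sharp effective Nullstellensatz for difference polynomials
and the complexity of consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A system of ordinary difference equations is inconsistent when $1$ lies in the
ideal generated by finitely many shifts of its equations. We determine how many
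shifts may be needed. If the equations define an algebraic set of dimension $d$
and degree $D$, the optimal bound is a tower of exponentials of height exactly
$\lfloor d/2\rfloor$, with a quantity polynomial in $D$ on top. The upper bound
roughly halves the height of the one due to Ovchinnikov, Pogudin and Scanlon,
and the lower bound shows that no elementary bound exists. We deduce that
deciding consistency over $\Q$ is complete for the complexity class \Tower.
The same method makes effective, up to radical, the Noetherian property of the
quotients of the algebra of partial difference polynomials that are finitely
generated as algebras.
\end{abstract}

\maketitle


\section{Introduction}

Difference algebra, founded by Ritt and developed in the books \cite{Co,Le},
studies a system of polynomial recurrences through the ideal generated by all
the shifts of its equations. This ideal lies in a polynomial algebra with
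infinitely many variables, whereas a computation can handle only finitely many
shifts. Elimination methods for difference equations must therefore decide where
to stop. Gerdt and La Scala \cite{GL}, building on \cite{LS}, gave two answers
for difference \Gr\ bases. The first is a criterion which recognizes that a
truncated computation is already complete. The second is a class of Noetherian
quotients in which the computation always ends. Neither of them tells in advance
how many shifts will be required.

In general no such prediction is possible. Pogudin, Scanlon and Wibmer \cite{PSW}
proved that radical ideal membership is undecidable for one shift operator, and
that the existence of a solution in sequences is undecidable for two. One basic
question escapes these results, namely whether a system $F$ of ordinary difference
equations is consistent. For an inconsistent system, let $\nu(F)$ be the least $N$
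such that $1$ is a polynomial combination of the first $N$ shifts of $F$.
Ovchinnikov, Pogudin and Scanlon \cite{OPS} bounded $\nu(F)$ in terms of the
dimension $d$ and the degree $D$ of the algebraic set defined by $F$, and so
obtained algorithms for consistency and elimination. Their bound is linear in $D$
for $d=0$ and cubic for $d=1$. Each further dimension costs one exponential, which
gives a tower of height $d-1$. This is far above the singly exponential degree
bound in Hilbert's Nullstellensatz \cite{Ko} and the doubly exponential number of
differentiations that suffices for ordinary differential equations with constant
coefficients \cite{DJS}. It is natural to ask whether the tower is only a feature
of the proof. We know of no earlier lower bound that decides this.

In this paper we show that the tower is necessary and we find its exact height.
Put $\exp_0(t)=t$ and $\exp_{k+1}(t)=2^{\exp_k(t)}$. Let $B(d,D)$ be the largest
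value of $\nu(F)$ over the inconsistent systems of dimension at most $d$ and degree
at most $D$. We prove that, for $k=\lfloor d/2\rfloor$ and $D\geq\max(2,8^k)$,
\[
\exp_k\bigl(\lfloor D/8^k\rfloor\bigr)\ \leq\ B(d,D)\ \leq\ \exp_k\bigl(D^7\bigr).
\]
The upper bound holds over every difference field, with constant or non-constant
coefficients. The lower bound holds over $\Q$, for systems whose algebraic set is
a union of affine subspaces. For first-order systems in $n$ unknowns, measured by
the degree of the equations, the exact height is $\lfloor (n-1)/2\rfloor$. We also
prove that consistency over $\Q$ is complete for the class \Tower\ of \cite{Sc}.
No algorithm decides it in elementary time, whether or not it works by shifting
equations.

After fixing notation in Section 2, we prove in Section 3 a bound for the length
of the paths of an algebraic correspondence. The idea of following irreducible
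varieties along a partial solution, and of turning a repetition into a solution,
comes from \cite{OPS}. The new point is that a single exponential pays for two
dimensions; this step can be seen as a relative version of the case of curves in
\cite{OPS}. The upper bounds are deduced in Section 4. In Section 5 we build a
clock which uses two dimensions to exponentiate the period of another clock, and
Section 6 illustrates it. Stacking counters in this way is the yardstick method of
Stockmeyer \cite{St}. The difficulty here is that consistency allows no initial
conditions, so the clock has to work from arbitrary, even transcendental, starting
values. A similar difficulty arises in Hooper's immortality problem \cite{Ho}.
Section 7 treats the complexity of consistency. In Section 8 we return to the
Noetherian quotients of \cite{GL}, for any number of shift operators. We bound the
number of shifts that generate a difference ideal up to radical, and we show that
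a tower is needed there too. Section 9 lists what remains open.


\section{Difference ideals and their truncations}

In this section we define the quantity to be estimated and recall the facts about
degrees that we need. The notation for difference polynomials is that of \cite{GL}.

Let $\Sigma=\langle\sigma_1,\ldots,\sigma_r\rangle$ be a free commutative monoid
acting on a field $K$ by ring endomorphisms. An element of $K$ fixed by $\Sigma$ is
a {\em constant}. For $X=\{x_1,\ldots,x_n\}$, let $P=K[X(\Sigma)]$ be the polynomial
algebra in the variables $x_i(\tau)$, $\tau\in\Sigma$. The action extends to $P$ by
$\sigma\cdot x_i(\tau)=x_i(\sigma\tau)$. For $F\subset P$ we write
$\langle F\rangle_\Sigma$ for the ideal generated by $\Sigma\cdot F$. Except in
Section 8, we take $r=1$ and $\Sigma=\langle\sigma\rangle$.

\begin{definition}
Let $h\geq 1$. A {\em system of order $h$} is a finite set $F$ of polynomials in
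the variables $x_i(\sigma^j)$ with $0\leq j\leq h$. Its {\em $N$-th truncation} is
the ideal
\[
\langle F\rangle_N=\langle F,\ \sigma\cdot F,\ \ldots,\ \sigma^{N-1}\cdot F\rangle.
\]
The system is {\em consistent} if $1\notin\langle F\rangle_\Sigma$. Otherwise we put
$\nu(F)=\min\{N\mid 1\in\langle F\rangle_N\}$.
\end{definition}

Passing to the inversive closure of $K$ and then to an algebraic closure, we embed
$K$ in an algebraically closed field $L$ on which $\sigma$ is an automorphism
(see \cite{Co,Le}). Fix an algebraically closed field $\Omega$ of infinite
transcendence degree over $L$, and extend $\sigma$ to an automorphism of $\Omega$.
All algebraic sets are defined over $L$ and are identified with their sets of
$\Omega$-points. The map $\sigma$ acts on points coordinatewise. Thus $\sigma Z$ is
defined by the equations of $Z$ with $\sigma$ applied to their coefficients.

The {\em locus} $\loc(p)$ of a point $p$ is the smallest algebraic set containing it.
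It is irreducible, and $p$ is called a {\em generic point} of it. We put
$\dim p=\dim\loc(p)$. Every irreducible algebraic set has a generic point, and any
two of them are conjugate under $\Aut(\Omega/L)$. Moreover,
$\loc(\sigma p)=\sigma\,\loc(p)$.

A system $F$ of order $h$ defines an algebraic set $V(F)\subset\A^{n(h+1)}$.
A {\em solution} of $F$ is a sequence $a_0,a_1,\ldots$ in $\Omega^n$ such that
\begin{equation}
\label{sol}
(a_i,\ldots,a_{i+h})\in\sigma^iV(F)
\end{equation}
for all $i\geq 0$. A {\em partial solution of length $N$} is a sequence
$a_0,\ldots,a_{N+h-1}$ satisfying (\ref{sol}) for $0\leq i<N$. By Hilbert's
Nullstellensatz, one exists if and only if $1\notin\langle F\rangle_N$.
In particular, a system that has a solution is consistent.

The {\em degree} of an algebraic set is the sum of the degrees of its irreducible
components. It bounds the number of components, and it is preserved by $\sigma$ and
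by injective affine maps. We use the following standard forms of the B\'ezout
inequality \cite{He,HS}.
\begin{itemize}
\item[(B1)] $\deg(Z\times Z')\leq\deg Z\cdot\deg Z'$, and $\deg(Z\cap E)\leq\deg Z$
for every affine subspace $E$.
\item[(B2)] A subset of $\A^N$ defined by any number of polynomials of degree at most
$\delta\geq 1$ has degree at most $\delta^N$.
\end{itemize}


\section{Paths of a correspondence}

This section contains the geometric argument behind all our upper bounds. Fix an
algebraic set $\Gamma\subset\A^m\times\A^m$, with $m\geq 1$, and an integer $D\geq 2$
such that $\deg\Gamma\leq D$.

\begin{definition}
A {\em path from $a$ to $b$} is a sequence $(p_a,\ldots,p_b)$ of points of $\A^m$ such
that $(p_i,p_{i+1})\in\sigma^i\Gamma$ for $a\leq i<b$. Its {\em length} is $b-a$.
Infinite paths from $a$ are defined in the same way. A point is {\em immortal} if it is
the first point of an infinite path from $0$, and {\em mortal} otherwise. We call
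$\Gamma$ {\em admissible} if all points of $\loc(p)$ are immortal whenever $p$ is
immortal.
\end{definition}

For instance, $\Gamma$ is admissible if there are no immortal points, or more generally
if they form an algebraic set. The group $\Aut(\Omega/L)$ preserves the paths from $a$
to $b$, and $\sigma$ maps them to the paths from $a+1$ to $b+1$. Consequently, if
$(p_0,\ldots,p_\ell)$ is a path and $p_0$ is mortal, then every $\sigma^{-i}p_i$ is
mortal.

\begin{lemma}[Return lemma]
\label{return}
Let $(p_a,\ldots,p_b)$ be a path with $a<b$ and $\loc(p_b)=\sigma^{b-a}\loc(p_a)$.
Then $\sigma^{-a}p_a$ is immortal.
\end{lemma}

\begin{proof}
Choose $\alpha\in\Aut(\Omega/L)$ sending $\sigma^{b-a}p_a$ to $p_b$, and put
$\tau=\alpha\sigma^{b-a}$. The map $\tau$ sends paths to paths, increases positions by
$b-a$, and satisfies $\tau p_a=p_b$. The images of the given path under
$1,\tau,\tau^2,\ldots$ therefore fit together into an infinite path from $a$. Now apply
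$\sigma^{-a}$.
\end{proof}

We bound the paths that start at mortal points by descending induction on the dimension
of the points that they visit.

\begin{definition}
Let $e\geq 0$. An {\em $e$-path} is a path $(p_0,\ldots,p_\ell)$ from $0$ such that $p_0$
is mortal and $\dim p_i\geq e$ for $0\leq i<\ell$. We denote by $\lambda_e$ the least
$\ell\geq 1$ for which there is no $e$-path of length $\ell$, and we put
$\lambda_e=\infty$ if there is no such $\ell$.
\end{definition}

An initial part of an $e$-path is an $e$-path, so all $e$-paths have length less than
$\lambda_e$.

\begin{proposition}[Two dimensions at a time]
\label{step}
If $\Gamma$ is admissible and $\lambda_{e+2}$ is finite, then
$\lambda_e\leq D^{4\lambda_{e+2}}$.
\end{proposition}

\begin{proof}
Put $\lambda=\lambda_{e+2}$ and $M=D^\lambda$. Let $(p_0,\ldots,p_\ell)$ be an $e$-path
and put $c=\lfloor\ell/\lambda\rfloor$. We will show that $c\leq M(M^2+1)$.

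\smallskip
{\em Step 1: blocks.} Let $W\subset(\A^m)^{\lambda+1}$ be the algebraic set of all paths
from $0$ to $\lambda$. Listing the consecutive pairs of a path identifies $W$ with the
intersection of $\Gamma\times\sigma\Gamma\times\cdots\times\sigma^{\lambda-1}\Gamma$ and
a linear subspace. Hence $\deg W\leq M$ by (B1). For $0\leq t<c$, choose an irreducible
component $U_t$ of $W$ containing the {\em $t$-th block}
\[
\sigma^{-t\lambda}(p_{t\lambda},\ldots,p_{(t+1)\lambda}).
\]
Let $(q_0,\ldots,q_\lambda)$ be a generic point of $U_t$. The locus of $q_0$ contains the
mortal point $\sigma^{-t\lambda}p_{t\lambda}$, so $q_0$ is mortal by admissibility. There
is no $(e+2)$-path of length $\lambda$, and hence $\dim q_j\leq e+1$ for some $j<\lambda$.
Let $j_t$ be the least such $j$ and put $Y_t=\loc(q_{j_t})$. This is the closure of the
projection of $U_t$ to position $j_t$. Both $j_t$ and $Y_t$ depend only on $U_t$. Putting
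$p_t^*=\sigma^{-t\lambda}p_{t\lambda+j_t}$, we have
\begin{equation}
\label{squeeze}
p_t^*\in Y_t,\qquad e\leq\dim p_t^*\leq\dim Y_t\leq e+1.
\end{equation}
The point $\sigma^{-j_t}p_t^*$ is mortal. Lemma \ref{return}, applied to the part of the
given path between the positions $t\lambda+j_t$ and $t'\lambda+j_{t'}$, shows that
\begin{equation}
\label{norepeat}
t<t'\ \text{ and }\ j_t=j_{t'}\quad\Longrightarrow\quad
\loc(p_t^*)\neq\loc(p_{t'}^*).
\end{equation}

\smallskip
{\em Step 2: links.} For components $U,U'$ of $W$, let $U*U'$ be the set of paths
$(q_0,\ldots,q_{2\lambda})$ with $(q_0,\ldots,q_\lambda)\in U$ and
$(q_\lambda,\ldots,q_{2\lambda})\in\sigma^\lambda U'$. By (B1) it has at most
$\deg U\cdot\deg U'$ components. For $0\leq t<c-1$, choose a component $Z_t$ of
$U_t*U_{t+1}$ containing $\sigma^{-t\lambda}(p_{t\lambda},\ldots,p_{(t+2)\lambda})$.
We call the triple $(U_t,U_{t+1},Z_t)$ the {\em $t$-th link}. The links take at most
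$(\deg W)^2\leq M^2$ different values.

Define the irreducible sets $A_t$ and $B_t$ by requiring that $A_t$ and
$\sigma^\lambda B_t$ be the closures of the projections of $Z_t$ to the positions $j_t$
and $\lambda+j_{t+1}$. They depend only on the link, and
\[
p_t^*\in A_t\subset Y_t,\qquad p_{t+1}^*\in B_t\subset Y_{t+1}.
\]
Call the link {\em dominant} if $A_t=Y_t$ and $B_t=Y_{t+1}$, and {\em degenerate}
otherwise.

\smallskip
{\em Step 3: a degenerate link occurs only once.} Suppose that $A_t\neq Y_t$. Then
$\dim A_t\leq e$, and (\ref{squeeze}) forces $A_t=\loc(p_t^*)$. If the same link occurred
at some $t'\neq t$, we would have $j_t=j_{t'}$ and $\loc(p_t^*)=\loc(p_{t'}^*)$, against
(\ref{norepeat}). If $B_t\neq Y_{t+1}$, the same argument applies to $p_{t+1}^*$. Thus
there are at most $M^2$ indices $t$ whose link is degenerate.

\smallskip
{\em Step 4: no component recurs along dominant links.} Suppose that $t<t'$, that
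$U_t=U_{t'}$, and that the links $t,\ldots,t'-1$ are all dominant. For $t\leq i<t'$, a
generic point of $Z_i$ contains a path from $j_i$ to $\lambda+j_{i+1}$. This path begins
at a generic point of $Y_i$ and ends at a generic point of $\sigma^\lambda Y_{i+1}$.
Apply $\sigma^{(i-t)\lambda}$ to it. The end of each of the resulting paths and the
beginning of the next one are in the same position, and they are generic points of the
same set. After moving the paths one at a time by elements of $\Aut(\Omega/L)$, we can
concatenate them.

We obtain a path from $j_t$ to $(t'-t)\lambda+j_t$, which leads from a generic point $y$
of $Y_t$ to a generic point of $\sigma^{(t'-t)\lambda}Y_t$. By Lemma \ref{return}, the
point $\sigma^{-j_t}y$ is immortal. But its locus contains the mortal point
$\sigma^{-j_t}p_t^*$, which contradicts admissibility.

\smallskip
By Step 3, the degenerate links cut the sequence of the $c$ blocks into at most $M^2+1$
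runs. By Step 4, the components $U_t$ within a run are distinct, so a run has at most $M$
blocks. Hence $c\leq M(M^2+1)$. Since $M\geq 2^\lambda\geq 2\lambda$, we conclude that
\[
\ell<\lambda(c+1)\leq\lambda(M^3+M+1)\leq 2\lambda M^3\leq M^4. \qedhere
\]
\end{proof}

\begin{theorem}[Length bound]
\label{length}
Let $\Gamma$ be admissible, and suppose that its first projection has dimension at most
$d\geq 0$. If $(p_0,\ldots,p_N)$ is a path and
\[
N\geq\exp_{\lfloor d/2\rfloor}(D^7)\qquad\text{or}\qquad
N\geq\exp_{\lfloor (m-1)/2\rfloor}(D^{11}),
\]
then $p_0$ is immortal.
\end{theorem}

\begin{proof}
We have to bound $\lambda_0$. Let $E(t)=D^{4t}$, and denote by $E^k$ its $k$-th iterate.
We first note that
\begin{equation}
\label{iterate}
E^k(t)\leq\exp_k(D^3t)\qquad(t\geq 1).
\end{equation}
Indeed, put $a=4\log_2D$. Since $\log_2(2a)\leq a$, we have
$2aE(t)=2^{at+\log_2(2a)}\leq 2^{2at}$ for $t\geq 1$. By induction,
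$2aE^k(t)\leq\exp_k(2at)$, and (\ref{iterate}) follows from $1\leq 2a\leq D^3$.

The first point of a path from $0$ of positive length has dimension at most $d$, so
$\lambda_e=1$ for $e>d$. Put $k=\lfloor d/2\rfloor$. Then $2k+2>d$, and Proposition
\ref{step} gives
\[
\lambda_0\leq E^{k+1}(1)=E^k(D^4)\leq\exp_k(D^7).
\]
For the second bound, put $k=\lfloor (m-1)/2\rfloor$, so that $2k+2\geq m$. An $m$-path of
length $2$ would have $\loc(p_0)=\loc(p_1)=\A^m$, which Lemma \ref{return} excludes. Hence
$\lambda_{2k+2}\leq 2$, and $\lambda_0\leq E^k(D^8)\leq\exp_k(D^{11})$.
\end{proof}


\section{Upper bounds for truncation}

We now translate Theorem \ref{length} into statements about difference ideals. In this
section $K$ is an arbitrary $\Sigma$-field.

\begin{theorem}[Effective Nullstellensatz]
\label{upper}
Let $F$ be a system of order $h$ in $n$ unknowns which has no solution. Then $F$ is
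inconsistent, and the following bounds hold.
\begin{itemize}
\item[(i)] If $\dim V(F)\leq d$ and $\deg V(F)\leq D$, where $d\geq 0$ and $D\geq 2$, then
\[
\nu(F)\leq\exp_{\lfloor d/2\rfloor}(D^7).
\]
\item[(ii)] If the polynomials of $F$ have degree at most $\delta\geq 2$, then
\[
\nu(F)\leq\exp_{\lfloor (nh-1)/2\rfloor}(\delta^{22nh}).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Put $m=nh$, and let $\Gamma\subset\A^m\times\A^m$ be the image of $V(F)$ under the
injective linear map
\[
(a_0,\ldots,a_h)\mapsto\bigl((a_0,\ldots,a_{h-1}),(a_1,\ldots,a_h)\bigr).
\]
It has the same dimension and degree as $V(F)$. The paths from $0$ to $N$ correspond to
the partial solutions of length $N$, and the infinite paths from $0$ correspond to the
solutions. All points are therefore mortal, and $\Gamma$ is admissible. Part (i) follows
from the first bound of Theorem \ref{length}. Part (ii) follows from the second, because
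$\deg V(F)\leq\delta^{n(h+1)}\leq\delta^{2nh}$ by (B2).
\end{proof}

In particular, a system is consistent if and only if it has a solution. We use this
below without further comment.

\begin{remark}
One may give each unknown $x_i$ its own order $h_i\geq 0$, as in \cite{OPS}, and measure
the set $V$ defined by $F$ in the space with coordinates $x_i(\sigma^j)$, $j\leq h_i$.
In that case, let $\Gamma$ consist of the pairs $(p,p')\in V\times\sigma V$ such that
$p_{i,j+1}=p'_{i,j}$ for $j<h_i$. Its degree is at most $D^2$, its first projection has
dimension at most $d$, and its paths from $0$ to $N$ are the common zeros of the first
$N+1$ shifts of $F$. Hence $\nu(F)\leq 1+\exp_{\lfloor d/2\rfloor}(D^{14})$, so the height
is unchanged.
\end{remark}

As in \cite{OPS}, a bound for consistency over all difference fields yields a bound for
elimination.

\begin{corollary}[Effective elimination]
Let $X'\subset X$, and let $K'$ be the field of fractions of $P'=K[X'(\Sigma)]$. Regard
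$F$ as a system over $K'$ in the remaining unknowns, and let $d\geq 0$ and $D\geq 2$ bound
its dimension and degree. Put $N=\exp_{\lfloor d/2\rfloor}(D^7)$. If
$\langle F\rangle_\Sigma\cap P'\neq 0$, then $\langle F\rangle_N\cap P'\neq 0$.
\end{corollary}

\begin{proof}
The field $K'$ is a $\Sigma$-field, and $F$ is inconsistent over it. Apply Theorem
\ref{upper} and clear denominators.
\end{proof}


\section{Clocks and lower bounds}

In this section we construct systems that attain the height found above. We assume that
$K$ has characteristic zero, in which case we put $\theta=2$, or that $K$ contains a
constant $\theta$ which is transcendental over the prime field. In both cases, for each
$T\geq 1$, the $2^T$ sums
\[
b_0+b_1\theta+\cdots+b_{T-1}\theta^{T-1},\qquad b_i\in\{0,1\},
\]
are distinct. We call $b_0,\ldots,b_{T-1}$ the {\em digits} of such a sum.

\begin{definition}
A sequence $(s_i)_{i\geq 0}$ of zeros and ones {\em ticks with period $T$} if there is
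$i_0$ such that, for $i\geq i_0$, one has $s_i=1$ exactly when $i\equiv i_0\pmod T$. It is
the {\em standard} sequence of period $T$ if, for all $i\geq 0$, one has $s_i=1$ exactly
when $i\equiv-1\pmod T$.
\end{definition}

We write $u$ and $u'$ for $u(1)$ and $u(\sigma)$, and similarly for the other unknowns.
Let $C(s,t)$ be the following system of ten equations in the unknowns $s,t,u,v,a,b,c,f$:
\begin{gather}
b^2=b,\qquad c^2=c,\qquad f^2=f,\qquad a=bc,\qquad t=sa,\label{bool}\\
c'=(1-s)a+s(1-f),\qquad f'=f+s(1-2f),\label{control}\\
s(u-b)=0,\label{test}\\
\theta u'=u-b+\theta s(\theta v+b+c-2a),\label{pop}\\
v'=(1-s)(\theta v+b+c-2a).\label{push}
\end{gather}
The unknown $s$ is an input signal and $t$ is an output signal. At each step a digit $b$ is
guessed and removed from the register $u$. It is added to the carry $c$, and the resulting
digit is appended to the register $v$. When the input signal arrives, equation (\ref{test})
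checks that $u$ has been emptied, and the content of $v$ is moved back to $u$. This test
rules out both wrong guesses and starting values that encode no number.

\begin{proposition}[Clock]
\label{clock}
Let $T\geq 1$ and $T^+=2^{T+1}T$.
\begin{itemize}
\item[(i)] In any solution of $C(s,t)$ in which $s$ ticks with period $T$, the sequence $t$
ticks with period $T^+$.
\item[(ii)] There is a solution of $C(s,t)$ in which $s$ and $t$ are the standard sequences
of periods $T$ and $T^+$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By (\ref{bool}), the unknowns $a,b,c,f,t$ take values in $\{0,1\}$. Put $o=b+c-2a$.
Then $o$ and $a$ are the last digit and the carry in the binary addition of $b$ and $c$.
The remaining equations read
\[
\begin{array}{llllll}
s=0: & & u'=(u-b)/\theta, & v'=\theta v+o, & c'=a, & f'=f;\\[2pt]
s=1: & u=b, & u'=\theta v+o, & v'=0, & c'=1-f, & f'=1-f.
\end{array}
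\]
Divide the times after $i_0$ into {\em rounds} of $T$ steps, each ending with a step at
which $s=1$. Every round is preceded by a step with $s=1$, so it starts with $v=0$ and
$c=f$. The value of $f$ is constant during a round and alternates from one round to the
next.

Number the steps of a round $0,\ldots,T-1$. We have $u_i=b_i+\theta u_{i+1}$ for $i<T-1$,
and $u_{T-1}=b_{T-1}$. Therefore
\begin{equation}
\label{digits}
u_0=\sum_{i<T}b_i\theta^i .
\end{equation}
So the guessed digits are the digits of the value of $u$ at the start of the round. Put
$N=\sum_{i<T}b_i2^i\in\Z$. Since $c_0=f$ and $c_{i+1}=a_i$ for $i<T-1$, the bits
$o_0,\ldots,o_{T-1}$ form the binary expansion of $N+f$ modulo $2^T$. Moreover,
$a_{T-1}=1$ exactly when $f=1$ and $N=2^T-1$. The next round starts with
\[
u=\sum_{i<T}o_i\theta^{T-1-i}.
\]
By (\ref{digits}) and the uniqueness of digits, the digits guessed in that round are
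$o_{T-1},\ldots,o_0$.

Thus a round with $f=1$ adds one to $N$ and reverses the digits, and the following round
reverses them back. In consecutive rounds with $f=1$, the number $N$ increases by one
modulo $2^T$. Finally, $t=sa$ equals $1$ only at the last step of a round with $f=1$ and
$N=2^T-1$. This happens once in every $2^{T+1}$ rounds, so $t$ ticks with period $T^+$.

(ii) Let $s$ be standard and start at time $0$ with $u=v=c=f=0$. In each round, let $b$ run
through the digits of the value of $u$ at the start of the round, and define the other
values by the equations. Then (\ref{test}) holds, and the next round again starts with a
value of $u$ that has $T$ digits. Counting rounds from $0$, round $2N+1$ has $f=1$ and
reads the number $N$ modulo $2^T$. So $t=1$ first occurs at the end of round $2^{T+1}-1$,
that is, at time $T^+-1$, and then with period $T^+$.
\end{proof}

For $k\geq 0$, consider the system
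\[
C_k=C(s_0,s_1)\cup C(s_1,s_2)\cup\cdots\cup C(s_{k-1},s_k),
\]
where $s_0,\ldots,s_k$ are distinct unknowns and the $j$-th level has its own unknowns
$u_j,v_j,a_j,b_j,c_j,f_j$. Given $\mu\geq 1$, define
\[
T_0=\mu,\qquad T_j=2^{T_{j-1}+1}\,T_{j-1}.
\]
Clearly $T_k\geq\exp_k(\mu)$, with strict inequality for $k\geq 1$. Induction on $k$ gives
the following statement.

\begin{corollary}
\label{stack}
In any solution of $C_k$ in which $s_0$ ticks with period $\mu$, the sequence $s_k$ ticks
with period $T_k$. There is a solution in which $s_0$ and $s_k$ are the standard sequences
of periods $\mu$ and $T_k$.
\end{corollary}

Only the registers $u_j,v_j$ can take infinitely many values. All the remaining information
can be stored in a single unknown, which contributes to the degree but not to the dimension.

\begin{theorem}[Lower bound]
\label{lower}
For all $k\geq 0$ and $\mu\geq 1$ there is an inconsistent system $F$ of order $1$ in $2k+1$
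unknowns such that
\begin{itemize}
\item[(i)] $V(F)$ is a union of at most $8^k\mu$ affine subspaces of dimension at most $2k$;
\item[(ii)] the polynomials of $F$ have degree at most $8^k\mu$;
\item[(iii)] $\nu(F)\geq\exp_k(\mu)$.
\end{itemize}
\end{theorem}

\begin{proof}
The unknowns are $z,u_1,v_1,\ldots,u_k,v_k$. Let $Q=\Z/\mu\Z\times\{0,1\}^{2k}$, and identify
$Q$ with a set of distinct powers of $\theta$. Take
\[
q=(\tau,c_1,f_1,\ldots,c_k,f_k)\in Q,\qquad b=(b_1,\ldots,b_k)\in\{0,1\}^k.
\]
Put $s_0=1$ if $\tau=-1$, and $s_0=0$ otherwise. Equations (\ref{bool}) and (\ref{control})
then determine $a_j,s_j,c'_j,f'_j\in\{0,1\}$ for all $j\geq 1$. Put
$q^+=(\tau+1,c'_1,f'_1,\ldots,c'_k,f'_k)$.

With these values substituted, equations (\ref{test}), (\ref{pop}) and (\ref{push}) become
linear, and they determine $u'_j,v'_j$ from $u_j,v_j$. Together with $z=q$ and $z'=q^+$, they
define an affine subspace $E_{q,b}\subset\A^{2k+1}\times\A^{2k+1}$ of dimension at most $2k$.
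Let $V$ be the union of those $E_{q,b}$ for which $s_k=0$. Let $F$ consist of all products
formed by choosing one defining linear polynomial for each of these subspaces. Then $V(F)=V$,
and (i) and (ii) hold because there are $8^k\mu$ pairs $(q,b)$.

Suppose that $F$ has a solution. At each time, choose one of the subspaces $E_{q,b}$ above
that contains the corresponding point of $V$. This gives a solution of $C_k$ in which $s_0$
ticks with period $\mu$ and $s_k$ is identically zero, against Corollary \ref{stack}. So $F$
is inconsistent. On the other hand, the standard solution of Corollary \ref{stack} has
$s_k=0$ at the times $0,\ldots,T_k-2$. It provides a partial solution of $F$ of length
$T_k-1$, and hence $\nu(F)\geq T_k\geq\exp_k(\mu)$.
\end{proof}

We can now state the main result. Recall that $B(d,D)$ is the largest value of $\nu(F)$ over
the inconsistent systems with $\dim V(F)\leq d$ and $\deg V(F)\leq D$. Let $B_1(n,\delta)$ be
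its largest value over the inconsistent systems of order $1$ in $n$ unknowns whose
polynomials have degree at most $\delta$.

\begin{theorem}[Exact height]
\label{main}
Let $K$ be a $\Sigma$-field that has characteristic zero or contains a constant transcendental
over the prime field.
\begin{itemize}
\item[(i)] For $k=\lfloor d/2\rfloor$ and $D\geq\max(2,8^k)$,
\[
\exp_k\bigl(\lfloor D/8^k\rfloor\bigr)\leq B(d,D)\leq\exp_k(D^7).
\]
\item[(ii)] For $k=\lfloor (n-1)/2\rfloor$ and $\delta\geq\max(2,8^k)$,
\[
\exp_k\bigl(\lfloor\delta/8^k\rfloor\bigr)\leq B_1(n,\delta)\leq\exp_k(\delta^{22n}).
\]
\end{itemize}
\end{theorem}

\begin{proof}
The upper bounds are given by Theorem \ref{upper}. For the lower bounds, apply Theorem
\ref{lower} with $\mu=\lfloor D/8^k\rfloor$ and with $\mu=\lfloor\delta/8^k\rfloor$. In (ii),
add an unused unknown if $n$ is even.
\end{proof}


\section{An illustrative example}

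In this section we look at the smallest clocks over $\Q$. Consider first one level with
$T=2$. In the solution of Proposition \ref{clock}(ii), the values of $f$ and $u$ at the start
of the first eight rounds are
\[
\begin{array}{c|cccccccc}
\text{round} & 0&1&2&3&4&5&6&7\\ \hline
f & 0&1&0&1&0&1&0&1\\
u & 0&0&2&1&1&2&3&3
\end{array}
\]
The odd rounds read the numbers $0,1,2,3$, and the even rounds read the same numbers with
their two digits reversed. The output signal occurs at the end of round $7$, that is, at time
$15=T^+-1$.

Now substitute $s_0=1$ in $C_k$, so that $\mu=1$, and add the equation $s_k=0$. We obtain a
system $F_k$ of $10k+1$ equations in $7k$ unknowns. It has order $1$ and degree $2$, and its
coefficients are integers of absolute value at most $4$. By Corollary \ref{stack}, the system
$F_k$ is inconsistent and $\nu(F_k)\geq T_k$, where
\[
T_1=4,\qquad T_2=128,\qquad T_3=2^{136},\qquad T_4=2^{2^{136}+137}.
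\]
For instance, the $31$ equations of $F_3$ generate the unit difference ideal, so $\{1\}$ is a
\Gr\ $\Sigma$-basis of $\langle F_3\rangle_\Sigma$ in the sense of \cite{GL}. Nevertheless,
the truncation $\langle F_3\rangle_N$ is a proper ideal for every $N<2^{136}$.


\section{The complexity of consistency}

A lower bound for $\nu(F)$ concerns only those methods that compute with the truncations
$\langle F\rangle_N$. In this section we show that no other method can avoid the tower.

A function is {\em elementary} if it is computable in time $\exp_k(t)$ on inputs of size $t$,
for some fixed $k$. Following \cite{Sc}, \Tower\ is the class of problems decidable in time
$\exp_{p(t)}(1)$ for some elementary function $p$, and completeness refers to many-one
reductions computable in elementary time. By the time hierarchy theorem, a \Tower-complete
problem cannot be decided in elementary time.

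\begin{theorem}
\label{tower}
Deciding whether a system of ordinary difference polynomials over $\Q$ is consistent is
\Tower-complete. It remains so for systems of order $1$ and degree $2$.
\end{theorem}

\begin{proof}
To decide consistency, compute the bound $N$ of Theorem \ref{upper}(ii) and test whether
$1\in\langle F\rangle_N$. By the effective form of Hilbert's Nullstellensatz \cite{Ko}, this
is a problem of linear algebra whose size is elementary in $N$ and in the size of $F$. So
consistency belongs to \Tower.

For hardness we use counter machines. Such a machine has finitely many counters, which hold
non-negative integers, and finitely many numbered instructions. An instruction either adds one
to a counter and jumps, or tests a counter for zero, subtracts one if it is not zero, and
jumps according to the outcome. There are also an accepting and a rejecting instruction, which
leave the configuration unchanged. Counter machines simulate Turing machines with an
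elementary slowdown \cite{Mi}. Hence, given a problem in \Tower\ and an instance of it, we can
compute in elementary time a machine, an initial configuration and an integer $k\geq 1$,
written in unary, with the following property. The machine reaches the accepting or the
rejecting instruction within $\exp_k(1)$ steps, and it accepts exactly when the instance is
positive.

Encode a configuration as a vector $\gamma=(q,w)$. Here $q_l=1$ for the current instruction
$l$, the other $q_l$ are zero, and $w_i$ is the value of the $i$-th counter. Introduce unknowns
$z_i,y_i$ subject to
\begin{equation}
\label{zerotest}
z_iw_i=0,\qquad y_iw_i=1-z_i.
\end{equation}
These equations can always be satisfied. They force $z_i=1$ if $w_i=0$, and $z_i=0$ otherwise.
The next configuration is then $\Phi(q,w,z)$, where the coordinates of $\Phi$ are integer
linear combinations of the $w_i$, the $q_l$ and the products $q_lz_i$.

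Let $\gamma_0$ be the initial configuration and let $q_{\mathrm{acc}}$ be the coordinate of
the accepting instruction. Let $F$ consist of $C_k$ with $s_0=1$, the equations
(\ref{zerotest}), and
\[
\eta=\Phi(q,w,z),\qquad \gamma'=(1-s_k)\eta+s_k\gamma_0,\qquad s_k(1-q_{\mathrm{acc}})=0,
\]
where $\eta$ is a vector of new unknowns. This system has order $1$ and degree $2$.

In any solution of $F$, the sequence $s_k$ ticks with period $T_k>\exp_k(1)$. Consider two
consecutive ticks at distance $T_k$. The first one resets $\gamma$ to $\gamma_0$, whatever its
previous value. The next $T_k-1$ steps are steps of the machine, and the second tick requires
the current instruction to be the accepting one. So the machine accepts. Conversely, if it
accepts, then the standard solution of $C_k$ extends to a solution of $F$, by restarting the
machine from $\gamma_0$ at every multiple of $T_k$. Therefore $F$ is consistent exactly when
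the instance is positive.
\end{proof}

\begin{corollary}
No procedure that computes \Gr\ $\Sigma$-bases over $\Q$ runs in elementary time on all the
systems for which $\{1\}$ is such a basis.
\end{corollary}

\begin{proof}
Otherwise, running the procedure with a time limit would decide consistency in elementary time.
\end{proof}


\section{Noetherian quotients}

In this section $\Sigma=\langle\sigma_1,\ldots,\sigma_r\rangle$ with $r\geq 1$ arbitrary. It is
shown in \cite[Section 6]{GL} that, if a $\Sigma$-ideal $J\subset P$ has a variable
$x_i(\sigma_j^{d_{ij}})$ among its leading monomials for all $i$ and $j$, then $P/J$ is
generated as a $K$-algebra by finitely many variables. In such a quotient, every $\Sigma$-ideal
$\langle G\rangle_\Sigma$ is generated by finitely many shifts of $G$. We bound the number of
shifts needed to obtain its radical.

Chains of ideals generated by iterating polynomial maps have been studied before. Novikov and
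Yakovenko \cite{NY} gave explicit bounds for a single map, under the hypothesis that it
preserves the dimension of subvarieties. For several maps that need not commute, the
corresponding zeroness problem has Ackermannian complexity \cite{BDSW}. Below we make no
assumption on dimensions, and the commutativity of $\Sigma$ keeps the bound at the level of a
tower.

\subsection{An upper bound}

We begin with one operator. Let $A=K[y_1,\ldots,y_m]$ with $m\geq 1$, and put
$\kappa=\lfloor (m-1)/2\rfloor$.

\begin{proposition}
\label{onemap}
Let $\varphi$ be a ring endomorphism of $A$ that restricts to an endomorphism $\sigma$ of $K$,
and let $G\subset A$. Suppose that the $\varphi(y_i)$ and the elements of $G$ have degree at
most $\delta\geq 2$. Put $N=\exp_\kappa(\delta^{22m})$. Then, for every $a\geq 0$,
\[
\varphi^a(G)\subset\sqrt{\langle G,\varphi(G),\ldots,\varphi^{N-1}(G)\rangle}.
\]
\end{proposition}

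\begin{proof}
Choose $L$ and $\Omega$ for $(K,\sigma)$ as in Section 2. Let $f:\A^m\to\A^m$ be the map with
coordinates $\varphi(y_1),\ldots,\varphi(y_m)$, and put
\[
\Gamma=\{(p,f(p))\mid g(p)=0\text{ for all }g\in G\}.
\]
By (B2), $\deg\Gamma\leq\delta^{2m}$. Denote by $g^{(a)}$ and $f^{(a)}$ the results of applying
$\sigma^a$ to the coefficients of $g$ and $f$. Given $p_0$, define $p_{a+1}=f^{(a)}(p_a)$. Since
$\varphi(g)=g^{(1)}\circ f$, induction gives $\varphi^a(g)(p_0)=g^{(a)}(p_a)$. Hence $p_0$ is
the first point of a path from $0$ to $\ell$ exactly when it is a zero of $\varphi^a(G)$ for all
$a<\ell$. In particular, the immortal points form an algebraic set, and $\Gamma$ is admissible.
By Theorem \ref{length}, every common zero of $G,\ldots,\varphi^{N-1}(G)$ is a zero of all the
$\varphi^a(G)$. The claim follows from Hilbert's Nullstellensatz.
\end{proof}

\begin{theorem}[Effective Noetherianity]
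\label{noeth}
Let $R$ be a $K$-algebra with an action of $\Sigma$ by ring endomorphisms extending the one on
$K$, and suppose that $R$ is generated as a $K$-algebra by $y_1,\ldots,y_m$. Let $G\subset R$.
Assume that all the $\sigma_j\cdot y_i$ and all the elements of $G$ are polynomials of degree at
most $\delta\geq 2$ in $y_1,\ldots,y_m$. Put $N=\exp_{r(\kappa+2)-2}(\delta^{22m})$. Then
\[
\sqrt{\langle G\rangle_\Sigma}=
\sqrt{\langle\,\sigma_1^{a_1}\cdots\sigma_r^{a_r}\cdot G\mid 0\leq a_1,\ldots,a_r<N\,\rangle}.
\]
\end{theorem}

\begin{proof}
Write $R$ as a quotient of $A$. Using the given polynomials, lift $G$ to a set $G_0\subset A$
and each $\sigma_j$ to an endomorphism $\varphi_j$ of $A$. The $\varphi_j$ need not commute.
Put $\delta_1=\delta$ and define, for $1\leq j\leq r$,
\[
N_j=\exp_\kappa(\delta_j^{22m}),\qquad G_j=\bigcup_{a<N_j}\varphi_j^a(G_{j-1}),\qquad
\delta_{j+1}=\delta_j^{N_j}.
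\]
By induction, the elements of $G_{j-1}$ have degree at most $\delta_j$. Proposition \ref{onemap}
therefore gives $\varphi_j^a(G_{j-1})\subset\sqrt{\langle G_j\rangle}$ for all $a$. It follows
that $\varphi_j^a$ maps $\sqrt{\langle G_{j-1}\rangle}$ into $\sqrt{\langle G_j\rangle}$, and so
\[
\varphi_r^{a_r}\cdots\varphi_1^{a_1}(G_0)\subset\sqrt{\langle G_r\rangle}
\qquad\text{for all }a_1,\ldots,a_r\geq 0.
\]
The $\sigma_j$ commute on $R$, so the images of these sets cover $\Sigma\cdot G$.

It remains to check that every $N_j$ is at most $N$. We have
\[
\delta_{j+1}^{22m}=(\delta_j^{22m})^{N_j}\leq N_j^{N_j}\leq\exp_2(N_j).
\]
Hence $N_j\leq N_{j+1}\leq\exp_{\kappa+2}(N_j)$, and
$N_r\leq\exp_{\kappa+(r-1)(\kappa+2)}(\delta^{22m})=N$.
\end{proof}

The bound does not depend on the relations among the generators of $R$. For $r=1$ it also
applies to polynomial recursive sequences, that is, to sequences $g(f^i(p))$ with $f$ a
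polynomial map and $g$ a polynomial. Such a sequence is identically zero as soon as its first
$N$ terms vanish. Over $\Q$, the zeroness problem for these sequences, which is discussed in
\cite{CDMP}, therefore belongs to \Tower.

\subsection{Another example}

The clocks of Section 5 guess their digits, so they do not come from polynomial maps. We now
replace the guesses by a geometric sum over roots of unity, and show that a tower is also needed
in Theorem \ref{noeth}.

\begin{proposition}
\label{explicit}
For every $k\geq 1$ there are an endomorphism $\varphi$ of the polynomial algebra over $\Q$ in
$4k$ variables and a polynomial $g$, all of degree at most $2k$, with the following property. If
$\sqrt{\langle g,\varphi(g),\ldots,\varphi^{N-1}(g)\rangle}$ contains all the $\varphi^a(g)$,
then $N\geq\exp_k(1)$.
\end{proposition}

\begin{proof}
Call the variables $\zeta_j,c_j,w_j,e_j$, for $1\leq j\leq k$. Define the polynomials $s_0=1$
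and $s_j=s_{j-1}e_j(1+w_j)/2$, and put $g=s_k$. Let
\[
\begin{array}{ll}
\varphi(\zeta_j)=\zeta_j, &
\varphi(c_j)=(1-s_{j-1})c_j+s_{j-1}\zeta_jc_j,\\[3pt]
\varphi(w_j)=(1-s_{j-1})w_j^2+s_{j-1}\zeta_jc_j,\quad &
\varphi(e_j)=(1-s_{j-1})e_j(1+w_j)/2+s_{j-1}.
\end{array}
\]
Since $\deg s_j=2j$, all degrees are at most $2k$. Put $S_0=1$ and $S_j=2^{S_{j-1}}S_{j-1}$.
Consider the orbit, under the polynomial map defined by $\varphi$, of a point where $e_j=1$ and
where $\zeta_j=c_j=w_j$ is a primitive root of unity of order $2^{S_{j-1}}$, for all $j$. We claim
that the values of $s_j$ along this orbit form the standard sequence of period $S_j$.

This is clear for $j=0$. Assume it for $j-1$, put $S=S_{j-1}$, and divide time into rounds of $S$
steps. During round $t\geq 0$, the variable $c_j$ has the constant value $c=\zeta_j^{t+1}$. At
step $i$ of that round, where $0\leq i<S$, we have
\[
w_j=c^{2^i},\qquad e_j=\prod_{l<i}\frac{1+c^{2^l}}{2}.
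\]
The polynomial $s_j$ vanishes except possibly at the last step of the round, where its value is
\[
\prod_{l<S}\frac{1+c^{2^l}}{2}=2^{-S}\sum_{a<2^S}c^a .
\]
As $c^{2^S}=1$, this is $1$ if $c=1$, and $0$ otherwise. Finally, $c=1$ exactly when $2^S$ divides
$t+1$. This proves the claim.

At the initial point, $\varphi^a(g)$ thus vanishes for $a<S_k-1$ but not for $a=S_k-1$. Hence
$N\geq S_k\geq\exp_k(1)$.
\end{proof}

The algebra in Proposition \ref{explicit} is the quotient $P/J$, where $J$ is the $\Sigma$-ideal
generated by the polynomials $y(\sigma)-\varphi(y)$, with $y$ ranging over the $4k$ variables. For
a monomial $\Sigma$-ordering compatible with the order function, their leading monomials are the
variables $y(\sigma)$. So this algebra is one of the Noetherian quotients of \cite{GL}.


\section{Conclusions and further directions}

We have determined the order of growth in the Nullstellensatz for ordinary difference equations.
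The number of shifts needed to detect inconsistency is a tower whose height is half the dimension,
and the associated decision problem is \Tower-complete. The two bounds meet for a simple reason.
A drop of two dimensions allows at most one exponential increase in the length of a path, and two
registers are enough to produce that increase. In the Noetherian quotients of \cite{GL}, the number
of shifts needed to reach the radical of a difference ideal is again bounded by a tower, for any
number of operators, and admits no elementary bound.

Several questions remain. In Theorem \ref{main}(i) the quantity on top of the tower lies between a
linear function and the seventh power of $D$, and we have not determined it. The clocks of Section 5
need an element $\theta$ with unique digit expansions, so they give no lower bound over fields that
are algebraic over a finite field. For a polynomial map in $m$ variables, Section 8 places the height
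between roughly $m/4$ and $m/2$. The orbits used there start at roots of unity of very large order,
so they do not give a lower bound for the zeroness problem with rational initial values. Finally,
Theorem \ref{noeth} concerns radicals, and it would be useful for \Gr\ basis computations to know
whether a bound of the same type holds for the ideals themselves.


\end{document}
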